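\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\BA}{\mathrm{BA}}
\newcommand{\tBA}{\widetilde{\mathrm{BA}}}
\newcommand{\EIG}{\mathrm{EIG}}
\newcommand{\RB}{\mathrm{RB}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Rate-optimal contrastive bounds on the bias against\\ for adaptive Bayesian design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The bias against (BA) of a Bayesian experiment is the probability that the data fail to give evidence in favour of the true parameter. It is hard to use for design because it involves the marginal likelihood. Chen, Evans, Li, Bansal and Nott bound it using the mean and variance of the log relative belief ratio. Their bound can be far larger than BA, and it need not remain a bound when the two moments are estimated from $L$ contrastive samples. Here we give a bounded loss, computed from the same samples, whose expectation is an upper bound on BA for every $L$ and every experiment. The optimized bound converges to BA without moment or regularity assumptions. Under a margin condition and an arbitrary moment condition we determine its worst-case error up to absolute constants, and show that no other nonnegative contrastive loss does better. For adaptive experiments with $T$ steps in a regular $d$-dimensional model, BA has order $T^{-d/2}(\log T)^{d/2-1}$, whereas the mean-variance bound is at least of order $(\log T)^{-2}$. With a suitable proposal and a polylogarithmic number of contrastive samples, the new bound is asymptotically equal to BA, and minimizing it gives an asymptotically optimal policy.
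\end{abstract}

\section{Introduction}\label{sec:intro}

An experiment that is informative on average may still point away from the truth with appreciable probability. The bias against (BA) of \citet{evans15} measures this risk. It is the probability, under the joint Bayesian model, that the posterior density at the true parameter is no larger than the prior density. Using it for design is difficult, since the marginal likelihood sits inside an indicator function.

\citet{chen26} recently brought BA within reach of amortized sequential design. Writing $Z$ for the log ratio of posterior to prior at the truth, whose mean is the expected information gain (EIG), they show that
\begin{align}
 \BA\le \tBA:=\frac{\Var(Z)}{\Var(Z)+\EIG^2}, \label{eq:mv}
\end{align}
and that a minimizer of $\tBA$ maximizes a variance-penalized EIG. They estimate the moments from contrastive prior samples and train a policy by the deep adaptive design method of \citet{foster21}. This leaves two gaps. The bound \eqref{eq:mv} can be very loose, and its contrastive estimate can fall below BA.

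We close both gaps, and the results come in four parts. First, we construct a singly intractable bound that holds for every number $L$ of contrastive samples and converges to BA as $L\to\infty$. It needs no assumptions, covers every evidence threshold, and is eventually smaller than \eqref{eq:mv} whenever \eqref{eq:mv} is not an equality. Secondly, we prove that its rate of convergence is minimax optimal among nonnegative losses, simultaneously for all moment conditions. Thirdly, we give a sharp closed-form bound for the case where $L$ is small. Finally, we treat a growing number of adaptive steps, a regime that \citet{chen26} raise and leave open. In regular models we find the smallest BA over all policies, including the leading constant, and show that minimizing the new bound attains it.

Several recent papers consider risk in Bayesian design. \citet{shen26} penalize the variance of the information gain, \citet{meyer26} use its conditional value-at-risk, and \citet{abdulsamad26} obtain a R\'enyi-type criterion from a maximin formulation. These criteria are different from BA. Control of BA through the sample size is discussed by \citet{evans19}. Nested Monte Carlo estimation of a probability has been studied in finance \citep{gordy10,giles19}, where the bias is $O(1/L)$ under smoothness assumptions but can have either sign. To our knowledge, \eqref{eq:mv} is the only bound on BA that has been proposed for policy learning.

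Our arguments use several existing ideas. The parameter that generated a simulated dataset is an exact posterior draw, which \citet{grosse15} and \citet{saad22} exploit to bound marginal likelihoods and entropies. Data-dependent proposals for contrastive samples appear in \citet{foster20}. \citet{chatterjee18} analyse importance sampling by truncating the weights, and propose the largest normalized weight as a diagnostic. They note that it misses a posterior mode that the proposal never visits. Our penalty is a related diagnostic evaluated at the posterior draw, and the example in Section~\ref{sec:hidden} is modelled on theirs. \citet{mcallester20} prove limitations on distribution-free bounds for mutual information, in the same spirit as our lower bound. The asymptotic analysis uses Laplace expansions as in \citet{clarke90}, and is a counterpart for BA of the results of \citet{paninski05} and \citet{kujala16} on adaptive information maximization.

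Section~\ref{sec:background} sets out notation and the existing bound. Section~\ref{sec:bound} states the new results, Section~\ref{sec:computation} discusses computation, and Section~\ref{sec:examples} gives three analytic examples. The longer proofs are in the appendices.

\section{Bayesian design and the bias against}\label{sec:background}

\subsection{Policies and relative belief}

An \emph{experiment} consists of a prior density $p(\theta)$ and a likelihood $p(y|\theta)$, both with respect to $\sigma$-finite measures. In an adaptive design $y=(y_1,\dots,y_T)$, a policy $\varphi$ chooses each design variable $x_i$ from $y_1,\dots,y_{i-1}$, and $p(y|\theta)=\prod_{i=1}^T p(y_i|x_i,\theta)$. Each policy therefore defines an experiment, and we usually suppress $\varphi$.

Let $\theta_0\sim p(\theta)$ and $y\sim p(y|\theta_0)$, and let $p(y)$ be the marginal likelihood. The relative belief ratio at the truth, its logarithm, and the distribution function of the logarithm are
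\[
 \RB:=\frac{p(\theta_0|y)}{p(\theta_0)}=\frac{p(y|\theta_0)}{p(y)},\qquad
 Z:=\log\RB,\qquad F(t):=P(Z\le t).
\]
The variable $Z$ is finite almost surely. We have $\EIG=E(Z)$ and $\BA=F(0)$.

\subsection{The mean-variance bound}

Assuming $0<\Var(Z)<\infty$ and $0\le t\le\EIG$, \citet{chen26} use the Paley--Zygmund inequality, in the form also known as Cantelli's inequality, to obtain
\begin{align}
 F(t)\le\frac{\Var(Z)}{\Var(Z)+(\EIG-t)^2}. \label{eq:mvt}
\end{align}
The case $t=0$ is \eqref{eq:mv}. For computation they draw $\theta_1,\dots,\theta_L$ independently from the prior and replace $Z$ by
\begin{align}
 \widehat Z:=\log\frac{(L+1)\ell_0}{\ell_0+\dots+\ell_L},\qquad \ell_l:=p(y|\theta_l). \label{eq:zhat}
\end{align}
Section~\ref{sec:twomoments} shows that \eqref{eq:mvt} is attained, so an improvement has to use more than two moments of $Z$. Section~\ref{sec:hidden} shows that substituting $\widehat Z$ can destroy the inequality.

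\section{Contrastive upper bounds on the bias against}\label{sec:bound}

\subsection{A bound that is valid for every $L$}

Let $q(\theta|y)$ be a proposal density that is positive wherever the posterior is. The prior is one possible choice. Given $(\theta_0,y)$, draw $\theta_1,\dots,\theta_L$ independently from $q(\theta|y)$. Fix tuning constants with $0<4\sigma\le\varepsilon\le1/4$, and define
\[
 w_l:=\frac{p(\theta_l)p(y|\theta_l)}{q(\theta_l|y)}\quad(0\le l\le L),\qquad
 V:=\frac{L^{-1}\sum_{l=1}^L w_l}{p(y|\theta_0)},\qquad
 \omega:=\frac{w_0}{w_0+\sigma\sum_{l=1}^L w_l}.
\]
Here $V$ is an unbiased estimate of $1/\RB$, and $\omega$ measures how far the weight of the true parameter dominates the contrastive weights. With the prior as proposal, both are functions of $\widehat Z$.

Let $\psi$ be the continuous function on $[0,\infty)$ that is zero on $[0,1-2\varepsilon]$, linear on $[1-2\varepsilon,1-\varepsilon]$, and given by
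\[
 \psi(v):=1+\left(\frac{4\sigma v}{v-1+2\varepsilon}\right)^2\qquad\text{for }v\ge1-\varepsilon.
\]
It is a smoothed step with a small overshoot, and $0\le\psi\le1+16\sigma^2/\varepsilon^2\le2$. Our bound is
\begin{align}
 U_{L,\sigma,\varepsilon}(t):=E\left\{\psi(e^tV)+\left(\frac{2\omega}{\sigma}-1\right)_+\right\},\qquad
 U_L(t):=\min\Big\{1,\ \inf_{\sigma,\varepsilon}U_{L,\sigma,\varepsilon}(t)\Big\}. \label{eq:U}
\end{align}
We write $U_L$ for $U_L(0)$, and $U_L^\varphi$ and $\BA^\varphi$ when the policy needs to be shown.

\begin{theorem}\label{thm:main}
For every experiment, every proposal and every $t\in\mathbb R$, the following hold.
\begin{enumerate}
\item[(a)] $F(t)\le U_L(t)$ for all $L\ge1$.
\item[(b)] $U_L(t)\to F(t)$ as $L\to\infty$.
\item[(c)] In any class of policies, if $U_L^{\varphi_L}\le\inf_\varphi U_L^\varphi+o(1)$, then $\BA^{\varphi_L}\to\inf_\varphi\BA^\varphi$.
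\end{enumerate}
\end{theorem}

The proof, in Appendix~\ref{app:main}, separates two kinds of dataset. If importance sampling is accurate at $y$, the overshoot of $\psi$ compensates for the noise in $V$. If it is not, then the penalty term alone has conditional mean at least one. The second case can be detected because $\theta_0$ is a posterior draw.

To compare with \eqref{eq:mv}, note that $\tBA=E\{(1-Z/z_*)^2\}$ with $z_*=E(Z^2)/E(Z)$. Hence $\tBA=\BA$ only if $Z\in\{0,z_*\}$ almost surely. In every other case covered by \eqref{eq:mv}, Theorem~\ref{thm:main} gives
\[
 \BA\le U_L<\tBA\qquad\text{for all sufficiently large }L.
\]

\subsection{The optimal rate of convergence}\label{sec:rate}

We now ask whether another loss could give a tighter bound from the same samples. In this subsection the proposal is the prior. Call a measurable function $g\ge0$ a \emph{certificate} if
\begin{align}
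 \BA\le E\{g(\ell_1/\ell_0,\dots,\ell_L/\ell_0)\}\qquad\text{for every experiment.} \label{eq:cert}
\end{align}
Using ratios makes $g$ independent of the dominating measure for $y$. The loss in \eqref{eq:U} at $t=0$ is a certificate, but a general certificate may use all $L$ ratios and not just their sum.

Let $D\ge2$, and let $\Psi:[0,\infty)\to[0,\infty]$ be nondecreasing and zero on $[0,8]$. Write $\mathcal E(D,\Psi)$ for the class of experiments satisfying the margin and moment conditions
\[
 P(|Z|\le u)\le Du\quad\text{for all }u>0,\qquad E\{\Psi(\RB)\}\le1.
\]
Define
\begin{align}
 r_L:=\sup\left\{Ds:\ 0<s\le 1/D,\ \ Dsm\,\Psi(s^2L/m)\le1\text{ for some }m\in[s,1]\right\}. \label{eq:rate}
\end{align}

\begin{theorem}\label{thm:rate}
There is an absolute constant $C$ such that, for all $L$, $D$ and $\Psi$:
\begin{enumerate}
\item[(a)] $U_L-\BA\le Cr_L$ for every experiment in $\mathcal E(D,\Psi)$;
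\item[(b)] there is an experiment in $\mathcal E(D,\Psi)$ at which every certificate has $E(g)-\BA\ge r_L/256$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:rate}. Since one experiment serves for all certificates in (b), the lower bound also applies to any infimum of certificates, even one tuned to the experiment. The definition of $U_L$ does not involve $D$ or $\Psi$, so it is optimal for all these classes at once. Solving \eqref{eq:rate} for fixed $D$ and $M\ge8$ gives the following rates.

\begin{center}
\begin{tabular}{lcc}
\toprule
Moment condition & Best $m$ in \eqref{eq:rate} & Order of $r_L$\\
\midrule
$\RB\le M$ & $1$ & $L^{-1/2}$\\
$E(\RB^\gamma;\RB>8)\le M$, \ $\gamma\ge1$ & $1$ & $L^{-\gamma/(2\gamma+1)}$\\
$E(\RB^\gamma;\RB>8)\le M$, \ $0<\gamma\le1$ & $s$ & $L^{-\gamma/(\gamma+2)}$\\
$E(Z^\gamma;\RB>8)\le M$, \ $\gamma>0$ & $s$ & $(\log L)^{-\gamma/2}$\\
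\bottomrule
\end{tabular}
\end{center}

\begin{remark}\label{rem:signed}
If $g\ge0$ is relaxed to $g\ge-B$, part (b) holds with $r_L/(256\sqrt{1+B})$. Some restriction of this kind is necessary. There are signed functions satisfying \eqref{eq:cert} whose error in the first row of the table is $O(L^{-2/3})$. Both statements are proved in Appendix~\ref{app:signed}.
\end{remark}

\subsection{A sharp bound for small $L$}

With the prior as proposal, the penalty in \eqref{eq:U} is large unless $L$ exceeds typical values of $\RB$. A different bound is useful for very informative experiments. With contrastive samples from the prior, let
\[
 B_L:=\left[E\left\{\frac{\ell_1\ell_2\cdots\ell_L}{\max(\ell_0,\dots,\ell_L)^L}\right\}\right]^{1/(L+1)}.
\]
For example, $B_1=\sqrt{E\min(1,\ell_1/\ell_0)}$.

\begin{proposition}\label{prop:small}
For every experiment, $L\ge1$ and $t\in\mathbb R$, we have $F(t)\le e^{tL/(L+1)}B_L$. In particular $\BA\le B_L$. For each $L$ and $b\in(0,1)$ there are experiments with $\BA=b$ and $B_L$ arbitrarily close to $b$.
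\end{proposition}

\begin{proof}
Given $y$, the factor $\ell_l/p(y)$ changes the distribution of $\theta_l$ from prior to posterior. Hence $B_L^{L+1}=E\exp(-L\max_l Z_l)$, where $Z_0,\dots,Z_L$ are conditionally independent copies of $Z$ given $y$. This is at least $e^{-Lt}E\{P(Z\le t|y)^{L+1}\}$, which is at least $e^{-Lt}F(t)^{L+1}$ by Jensen's inequality. The last claim is shown in Section~\ref{sec:hidden}.
\end{proof}

\subsection{Theoretical comparisons for long adaptive experiments}\label{sec:long}

Let $\Theta\subset\mathbb R^d$ be compact and convex with nonempty interior, and let the prior have a continuous positive Lebesgue density on $\Theta$. Suppose that, with respect to a probability measure that may depend on $x_i$,
\[
 p(y_i|x_i,\theta)=\exp\{\theta^\top S(x_i,y_i)-A(x_i,\theta)\},
\]
where $S$ is bounded. This includes logistic and multinomial logit choice models with bounded attributes. Write $\mathcal I(x,\theta):=\nabla_\theta^2A(x,\theta)$ and $J(\theta):=\sum_{i=1}^T\mathcal I(x_i,\theta)$. Let $\Delta(\theta)$ be the supremum of the determinant over finite convex combinations of the matrices $\mathcal I(x,\theta)$, which is the locally D-optimal value, and assume that $\Delta>0$.

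For $c>0$ let $\mathcal P_T(c)$ be the set of policies for which $J(\theta)\succeq cTI_d$ for all $\theta\in\Theta$ and all data. Let $\widehat\theta$ be a maximum likelihood estimate in $\Theta$, and put
\[
 \beta_T:=\frac{1}{\Gamma(d/2)}\left(\frac{2\pi}{T}\right)^{d/2}\left(\frac d2\log T\right)^{d/2-1}.
\]

\begin{theorem}\label{thm:long}
Fix $c>0$. As $T\to\infty$, statements (a)--(d) hold uniformly over $\mathcal P_T(c)$, with constants $c',C>0$ depending only on the model and $c$.
\begin{enumerate}
\item[(a)] Uniformly for $|t|\le1$,
\[
 F(t)=(1+o(1))\,e^t\beta_T\,E\big[p(\theta_0)\det\{J(\theta_0)/T\}^{-1/2}\big].
\]
\item[(b)] $\tBA\ge c'(\log T)^{-2}$.
\item[(c)] $B_L\le(CL/T)^{dL/(2L+2)}$ for all $L$.
\item[(d)] $U_L/\BA\to1$ if the proposal is $N(\widehat\theta,T^{-1}(\log T)I_d)$ and $L\ge(\log T)^{d+5}$, or if the proposal is the prior and $L\ge T^{d/2}(\log T)^{d+5}$.
\end{enumerate}
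Moreover, with the infimum taken over all $T$-step policies,
\begin{align}
 \inf_\varphi\BA^\varphi=(1+o(1))\,\beta_T\int_\Theta\frac{p(\theta)^2}{\sqrt{\Delta(\theta)}}\,d\theta. \label{eq:best}
\end{align}
With the proposal and $L$ as in (d), any policies that minimize $U_L^\varphi$ over all policies to within a factor $1+o(1)$ attain \eqref{eq:best}.
\end{theorem}

The proof is in Appendix~\ref{app:long}. It deals with adaptivity by conditioning on $y$, since the posterior does not depend on how the design points were chosen.

Parts (a) and (b) show that $\tBA$ overstates BA by a factor at least of order $T^{d/2}(\log T)^{-d/2-1}$. By (c), one contrastive sample already gives a bound that is $O(T^{-d/4})$, and $L=\lceil\log T\rceil$ gives a bound within a factor $O(\log T)$ of BA. Part (d) removes the remaining factor.

\section{Computational issues}\label{sec:computation}

For fixed $L$, $\sigma$ and $\varepsilon$, the criterion $U_{L,\sigma,\varepsilon}(t)$ is a single expectation of a loss taking values in $[0,2+2/\sigma]$. With the prior as proposal it needs exactly the likelihood evaluations used for \eqref{eq:zhat}. The loss is Lipschitz in $(V,\omega)$. When the simulator can be reparametrized and differentiation under the expectation is valid, minibatch gradients are therefore unbiased for the gradient of a true upper bound on BA.

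A trained policy can also be given a finite-sample guarantee. Fix the policy, proposal and tuning constants, and let $\overline g$ be the average loss at $t=0$ over $n$ fresh independent simulations. By Theorem~\ref{thm:main} and Hoeffding's inequality, with probability at least $1-\delta$,
\[
 \BA\le\overline g+(2+2/\sigma)\sqrt{\log(1/\delta)/(2n)}.
\]
Our rates concern $L$ and not the outer sample size $n$, which must be large when the expectation being estimated is small. This matters especially for $B_L^{L+1}$, which decreases quickly with $L$.

\section{Examples}\label{sec:examples}

The first two examples, and Appendix~\ref{app:rate}, use the following construction. Let $\nu$ be a distribution on $[0,\infty)$ with mean one and quantile function $Q_\nu$. Take $\theta$ uniform on $[0,1)$ and
\begin{align}
 p(y|\theta)=Q_\nu\big((y-\theta)\bmod1\big),\qquad y\in[0,1). \label{eq:realize}
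\end{align}
Then $p(y)=1$, the contrastive values $\ell_1,\dots,\ell_L$ are independent with distribution $\nu$, and $\ell_0=\RB$ independently has distribution $w\,\nu(dw)$. In particular, any distribution for $Z$ with $E(e^{-Z})\le1$ occurs: take $\nu(dw)=w^{-1}P(e^Z\in dw)$ for $w>0$ and put the remaining mass at zero.

\subsection{The limits of two moments}\label{sec:twomoments}

Given $v>0$ and $\mu>t\ge0$, let $Z=t$ with probability $v/\{v+(\mu-t)^2\}$ and $Z=\mu+v/(\mu-t)$ otherwise. Since $Z\ge0$, this occurs in an experiment. It has mean $\mu$ and variance $v$, and gives equality in \eqref{eq:mvt}.

Two moments can also rank designs badly. Fix $b\in(0,1)$. In one design let $Z=0$ with probability $b$ and $Z=3/(1-b)$ otherwise. In another let $Z=1+k$ with probability $1/k$ and $Z=1$ otherwise. The means are $3$ and $2$, and the variances are $9b/(1-b)$ and $k-1$. For large $k$, both $\tBA$ and every criterion $\EIG-\alpha\Var(Z)$ with $\alpha\ge0$ select the first design, which has $\BA=b$. The second has $\BA=0$, and $U_L$ selects it for all large $L$.

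\subsection{A hidden posterior mode}\label{sec:hidden}

Let $\nu$ put mass $b$ at $1$, mass $(1-b)/R$ at $R>1$, and the rest at zero. Then $\BA=b$. Fix $L$ and let $R\to\infty$. The probability that a contrastive value equals $R$ is at most $L/R$. The integrand defining $B_L$ lies in $[0,1]$, and off this event it equals one if $\ell_0=\dots=\ell_L=1$ and is at most $1/R$ otherwise. So $B_L\to b$, which completes the proof of Proposition~\ref{prop:small}.

Similarly, $\log(L+1)-\widehat Z$ lies between $0$ and $\log(1+LR)$, and its first two moments converge to those of $\xi\log(1+N)$, where $\xi\sim\mathrm{Bernoulli}(b)$ and $N\sim\mathrm{Binomial}(L,b)$ are independent. Both limits are at most $bE(N)=Lb^2$. For small $b$ it follows that
\[
 \lim_{R\to\infty}\frac{\Var(\widehat Z)}{\Var(\widehat Z)+E(\widehat Z)^2}\le\frac{Lb^2}{\{\log(L+1)-Lb^2\}^2}.
\]
Thus for every $L$ the contrastive version of \eqref{eq:mv} can be an arbitrarily small fraction of BA, even with infinitely many outer samples.

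\subsection{A binary choice experiment}

Suppose a respondent accepts an offer at price $x\in[0,a]$ with probability $1/(1+e^{x-\theta})$, where the valuation $\theta$ is uniform on $[0,a]$. Here $d=1$ and $\Delta=1/4$, and all policies lie in $\mathcal P_T(c)$ for some $c>0$. Theorem~\ref{thm:long} gives
\[
 \inf_\varphi\BA^\varphi\sim\frac{4}{a\sqrt{T\log T}},
\]
and $\inf_\varphi U_L^\varphi$ has the same asymptotic value when the proposal and $L$ are as in part (d). No policy makes $\tBA$ smaller than a constant multiple of $(\log T)^{-2}$.

\section{Discussion}

The contrastive samples used in deep adaptive design are enough to give a valid upper bound on the bias against, and that bound converges to it at the best rate available to nonnegative losses. In regular models with many steps, the optimal BA is approached by learning the parameter and then using a locally D-optimal design.

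The results have some limits. Theorem~\ref{thm:rate} is sharp only up to absolute constants, which we have not optimized, and it concerns contrastive samples from the prior. We have not determined the best rate for unrestricted signed losses. Theorem~\ref{thm:long} requires an exponential family on a compact parameter space. Finally, we have not trained policies with the new loss. Since $\psi$ is nearly flat away from the threshold, a warm start from the criterion of \citet{chen26} may be useful in practice.

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Write $E_y$, $P_y$ and $\Var_y$ for conditioning on $y$, and put
\[
 W_l:=\frac{w_l}{p(y)},\quad X:=\frac1L\sum_{l=1}^LW_l,\quad \tau:=\sigma L,\quad
 a(w):=\frac{w}{w+\tau},\quad \rho:=E_y\{a(W_0)\}.
\]
Then $V=e^{-Z}X$ and $\omega=W_0/(W_0+\tau X)$, and $X$ is independent of $\theta_0$ given $y$. Since $W_l=p(\theta_l|y)/q(\theta_l|y)$ and $\theta_0$ is a posterior draw,
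\begin{align}
 E_y\{W_1k(W_1)\}=E_y\{k(W_0)\}\qquad\text{for all measurable }k\ge0. \label{eq:sizebias}
\end{align}
In particular $E_y(X)=1$.

\begin{lemma}\label{lem:noise}
We have $E_y\{(1-X)_+^2\}\le\rho^2+\sigma\rho$ and $E_y(\omega)\ge\rho$.
\end{lemma}

\begin{proof}
Let $Y:=L^{-1}\sum_{l=1}^LW_l\{1-a(W_l)\}\le X$. By \eqref{eq:sizebias}, $E_y(Y)=1-\rho$. Using also $w\{1-a(w)\}=\tau a(w)$,
\[
 \Var_y(Y)\le L^{-1}E_y\big[W_0\{1-a(W_0)\}^2\big]\le\sigma\rho.
\]
The first claim follows from $(1-X)_+\le|1-Y|$. The second is Jensen's inequality, because $\omega$ is a convex function of $X$ for fixed $W_0$.
\end{proof}

\begin{lemma}\label{lem:step}
If $X\ge0$, $E(X)=1$ and $E\{(1-X)_+^2\}\le2\sigma^2$, then $E\{\psi(vX)\}\ge1$ for all $v\ge1$.
\end{lemma}

\begin{proof}
Let $f(x):=x/(x-1+2\varepsilon)$, so that $\psi=1+16\sigma^2f^2$ is convex and decreasing on $[1-\varepsilon,\infty)$. Put $u:=v-1+\varepsilon\ge\varepsilon$ and $K:=\psi(v)+u|\psi'(v)|$. For all $x\ge0$,
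\begin{align}
 \psi(x)\ge\psi(v)+\psi'(v)(x-v)-K\,(v-x)_+^2/u^2. \label{eq:tangent}
\end{align}
For $x\ge1-\varepsilon$ this follows from convexity. For smaller $x$ we have $v-x>u$, so the right side is negative.

Since $f(v)=v/(u+\varepsilon)$ and $|f'(v)|=(1-2\varepsilon)/(u+\varepsilon)^2$, we have
\[
 u|f'(v)|\le f(v),\qquad f(v)\le f(1)=\frac1{2\varepsilon},\qquad \frac vu\le2f(v).
\]
Therefore $K\le1+48\sigma^2f(v)^2\le1+12\sigma^2/\varepsilon^2\le2$. Setting $x=vX$ in \eqref{eq:tangent} and taking expectations gives
\[
 E\{\psi(vX)\}\ge\psi(v)-2\cdot4f(v)^2\cdot2\sigma^2=1. \qedhere
\]
\end{proof}

For part (a), fix $y$. If $\rho>\sigma$, Lemma~\ref{lem:noise} gives $E_y(2\omega/\sigma-1)_+\ge1\ge P_y(Z\le t)$. If $\rho\le\sigma$, it gives $E_y\{(1-X)_+^2\}\le2\sigma^2$. Conditioning also on $\theta_0$ and applying Lemma~\ref{lem:step} with $v=e^{t-Z}$ on the event $Z\le t$, we get $E_y\{\psi(e^tV)\}\ge P_y(Z\le t)$. Both terms of the loss are nonnegative, so averaging over $y$ proves (a).

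For (b), fix $\varepsilon$ and take $\sigma=\varepsilon^2$. By the strong law of large numbers, $X\to1$ and $\omega\to0$ almost surely. Bounded convergence gives
\[
 \lim_{L\to\infty}U_{L,\sigma,\varepsilon}(t)=E\{\psi(e^{t-Z})\}\le(1+16\varepsilon^2)\,F\big(t-\log(1-2\varepsilon)\big).
\]
Now let $\varepsilon\to0$ and use the right continuity of $F$.

For (c), parts (a) and (b) give $\BA^{\varphi_L}\le U_L^{\varphi_L}\le U_L^\varphi+o(1)\to\BA^\varphi$ for each fixed $\varphi$. \qed

\section{Proof of Theorem~\ref{thm:rate}}\label{app:rate}

\subsection{The upper bound}

We keep the notation of Appendix~\ref{app:main}, where now $W_0=\RB$. The letter $C$ denotes absolute constants. Take $\sigma\le1/16$ and $\varepsilon=4\sigma$, and let $\Pi:=E_y\{4a(W_0)/\sigma-1\}_+$. We first show that
\begin{align}
 U_{L,\sigma,4\sigma}(0)-\BA\le C\{D\sigma+E(\Pi)\}. \label{eq:gap}
\end{align}
Call $y$ good if $\rho\le\sigma$, and bad otherwise. For bad $y$ we have $\Pi\ge4\rho/\sigma-1\ge3\rho/\sigma\ge3$.

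\emph{The penalty term.} If $X\ge1/2$ then $\omega\le2a(W_0)$. By Lemma~\ref{lem:noise}, $P_y(X<1/2)\le4(\rho^2+\sigma\rho)$, which is at most $8\sigma^2$ for good $y$ and at most $8\rho$ for bad $y$. In both cases
\[
 E_y(2\omega/\sigma-1)_+\le\Pi+(2/\sigma)P_y(X<1/2)\le C(\sigma+\Pi).
\]

\emph{The step term.} For bad $y$ we use $\psi\le2\le\Pi$. For good $y$ put $X':=L^{-1}\sum_{l=1}^LW_l\ind\{W_l\le\tau\}$. By \eqref{eq:sizebias}, and since $a(w)>1/2$ for $w>\tau$,
\[
 P_y(X\ne X')\le LP_y(W_1>\tau)\le\sigma^{-1}P_y(W_0>\tau)\le\Pi.
\]
So replacing $X$ by $X'$ changes $E_y\{\psi(V)\}$ by at most $2\Pi$. Also $1-E_y(X')=P_y(W_0>\tau)\le2\rho$ and $\Var_y(X')\le L^{-1}E_y(W_0;W_0\le\tau)\le2\sigma\rho$. Hence $E_y\{(X'-1)^2\}\le6\sigma^2$.

With $\zeta:=\min(|Z|,1)$, we claim that for good $y$
\begin{align}
 E\{\psi(e^{-Z}X')\mid\theta_0,y\}\le\ind\{Z\le0\}+C\min(1,\sigma^2/\zeta^2). \label{eq:local}
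\end{align}
This is immediate if $\zeta\le32\sigma$. Otherwise the event $|X'-1|>\zeta/4$ has conditional probability at most $96\sigma^2/\zeta^2$, and off that event there are two cases. If $Z>0$, then $e^{-Z}X'\le e^{-3\zeta/4}\le1-\zeta/4\le1-2\varepsilon$, so $\psi$ vanishes. If $Z<0$, then $e^{-Z}X'\ge(1+\zeta)(1-\zeta/4)\ge1+\zeta/2$, so $\psi\le1+144\sigma^2/\zeta^2$. This proves \eqref{eq:local}. By the margin condition,
\[
 E\min(1,\sigma^2/\zeta^2)\le\sigma^2+\int_0^1P(|Z|\le\sigma/\sqrt u)\,du\le\sigma^2+2D\sigma,
\]
and \eqref{eq:gap} follows.

\emph{Choice of $\sigma$.} Note that $r_L>0$, because $\Psi$ vanishes on $[0,8]$. If $r_L\ge1/32$ the result follows from $U_L\le1$. Otherwise put $s:=2r_L/D$ and $\sigma:=2s\le1/16$. Since $a(w)\le\min\{w/(\sigma L),1\}$, the function $\{4a(w)/\sigma-1\}_+$ vanishes for $w\le s^2L$. For larger $w$ it is at most $2/m$, where $m:=\max(s^2L/w,s)\in[s,1]$. Because $r_L<Ds\le1$, definition \eqref{eq:rate} implies
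\[
 1/m<Ds\,\Psi(s^2L/m)\le Ds\,\Psi(w).
\]
Thus $E(\Pi)\le2Ds=4r_L$. Since $D\sigma=4r_L$, \eqref{eq:gap} proves part (a).

\subsection{The lower bound}\label{app:lower}

We place an atom of $Z$ at zero and move it slightly to either side, in a way that the contrastive samples can barely detect.

Choose $s$ and $m\in[s,1]$ satisfying the conditions in \eqref{eq:rate} with $Ds\ge r_L/2$. Let $w:=\max(8,s^2L/m)$, so that $Dsm\Psi(w)\le1$ and $s^2L\le mw$. Put
\[
 R:=w/2\ge4,\qquad j:=m/2\le1/2,\qquad k:=j/R,\qquad \eta:=s/(4m)\le1/4.
\]
Let $\nu_0$ put masses $j-k$, $1-j$ and $k$ at $0$, $1$ and $R$. It has mean one. For $|x|\le\eta$, obtain $\nu_x$ by multiplying the mass at $R$ by $e^x$ and renormalizing. The normalizing constant and the mean of $\nu_x$ are
\[
 z_x:=1+k(e^x-1),\qquad \mu_x:=n_x/z_x,\qquad\text{where } n_x:=1+j(e^x-1).
\]
The derivative of $\log\mu_x$ is $(j-k)e^x/(n_xz_x)$. It lies in $[j/2,2j]$, because $j-k\ge3j/4$ and $e^{-1/4}\le e^x/(n_xz_x)\le e^{1/4}$. Since $j\eta=s/8$,
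\begin{align}
 s/16\le\pm\log\mu_{\pm\eta}\le s/4\le1/8. \label{eq:shift}
\end{align}

Let $\mathsf E_x$ be the experiment \eqref{eq:realize} for $\nu_x$ rescaled to have mean one, and write $E_x$ for expectation under it. Its relative belief ratio takes the values $1/\mu_x$ and $R/\mu_x$ with probabilities $(1-j)/n_x$ and $je^x/n_x$. So BA equals $1-j$ for $\mathsf E_0$, is at most $1-j$ for $\mathsf E_\eta$, and is zero for $\mathsf E_{-\eta}$.

Under $\mathsf E_x$ we have $\ell_l/\ell_0=u_l/u_0$, where $u\in\{0,1,R\}^{L+1}$ has mass function $P_x(u)=u_0\mu_x^{-1}\prod_{l=0}^L\nu_x(u_l)$. The tilts cancel in the product $P_\eta P_{-\eta}$, so
\begin{align}
 \tfrac12(P_\eta+P_{-\eta})\ge\sqrt{P_\eta P_{-\eta}}=\kappa P_0,\qquad
 \kappa:=\{n_\eta n_{-\eta}(z_\eta z_{-\eta})^L\}^{-1/2}. \label{eq:dominate}
\end{align}
Now $n_\eta n_{-\eta}=1+2j(1-j)(\cosh\eta-1)\le e^{2j\eta^2}$, and similarly $z_\eta z_{-\eta}\le e^{2k\eta^2}$. Also $j\eta^2\le1/32$ and $Lk\eta^2=s^2L/(16mw)\le1/16$. Hence $\kappa\ge1-3/32$.

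Any certificate has $E_0(g)\ge1-j$. Since $g\ge0$, \eqref{eq:dominate} shows that the average of $E(g)-\BA$ over $\mathsf E_\eta$ and $\mathsf E_{-\eta}$ is at least $(\kappa-1/2)(1-j)\ge1/8$.

Finally, let $\pi:=Ds/16$. Run each of $\mathsf E_{\pm\eta}$ with probability $\pi/2$, otherwise run an experiment with $Z\equiv\log2$, and record the choice as part of the data. For this mixture every certificate has $E(g)-\BA\ge\pi/8\ge r_L/256$.

It remains to check that the mixture is in $\mathcal E(D,\Psi)$. By \eqref{eq:shift}, $P(|Z|\le u)$ is zero for $u<s/16$ and at most $\pi\le Du$ for $s/16\le u<1/2$. For $u\ge1/2$ we have $Du\ge1$. The only values of $\RB$ that can exceed $8$ are $R/\mu_{\pm\eta}\le w$, and their total probability is at most $\pi je^\eta\le\pi m$. So $E\{\Psi(\RB)\}\le\pi m\Psi(w)\le1$. \qed

\subsection{Details for Remark~\ref{rem:signed}}\label{app:signed}

Suppose $g\ge-B$. Divide $\eta$ and $\pi$ in Appendix~\ref{app:lower} by $\sqrt{1+B}$. The lower bound in \eqref{eq:shift} is divided by the same factor, so the mixture remains in the class, and now $(1-\kappa)(1+B)\le3/32$. Applying \eqref{eq:dominate} to $g+B$ gives an average error of at least $(1-j)/2-3/32\ge1/8$. The first statement follows.

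For the second, let $K:=2M$ and $\mu:=E\{\min(\ell_1/\ell_0,K)\mid\theta_0,y\}\in[0,K]$. For small $\varepsilon$ choose a twice continuously differentiable $\chi$ that equals $1/\varepsilon$ on $[0,1/K]$, zero on $[2/K,1-2\varepsilon]$ and one on $[1-\varepsilon,K]$, is monotone in between, and has $|\chi''|=O(\varepsilon^{-2})$. Jackson's theorem \citep{devore93} states that on a fixed interval such a function is within $O(\sup|\chi''|/L^2)$ of a polynomial of degree at most $L$. Adding a constant gives a polynomial $Q$ with $\chi\le Q\le\chi+O(\varepsilon^{-2}L^{-2})$. Replacing each power $\mu^n$ in $Q(\mu)$ by $\prod_{l=1}^n\min(\ell_l/\ell_0,K)$ gives a function $g$ with $E(g)=E\{Q(\mu)\}$.

This $g$ satisfies \eqref{eq:cert}. If $P_y(\RB>K)\ge\varepsilon$, then $E_y\{\chi(\mu)\}\ge1$, because $\mu\le1/\RB$. Otherwise \eqref{eq:sizebias} gives $\mu\ge E_y\min(W_1,K)\ge1-\varepsilon$ whenever $\RB\le1$.

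If $\RB\le M$ almost surely, then $\mu\ge1$ when $\RB\le1$, and $\mu=1/\RB\ge2/K$ when $\RB>1$. By the margin condition the error is $O(\varepsilon+\varepsilon^{-2}L^{-2})$, and we take $\varepsilon=L^{-2/3}$.

\section{Proof of Theorem~\ref{thm:long}}\label{app:long}

\subsection{Preliminaries}

Here $C$ and $c'$ are positive constants depending on the model, and on $c$ for policies in $\mathcal P_T(c)$. Write $h(\theta):=\log p(y|\theta)$ and $z(\theta):=h(\theta)-\log p(y)$, so that $Z=z(\theta_0)$. The function $h$ is concave with Hessian $-J$, and its first three derivatives are $O(T)$ because $S$ is bounded. The ratio of the one-step densities at $\theta$ and $\theta'$ is at most $e^{C|\theta-\theta'|}$. Writing a variance as a minimum of second moments therefore gives
\begin{align}
 \mathcal I(x,\theta)\preceq e^{C|\theta-\theta'|}\,\mathcal I(x,\theta'). \label{eq:compare}
\end{align}
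In particular $\Delta$ is continuous. Since $\Theta$ is convex, a ball of radius $r\le1$ centred in $\Theta$ has prior probability at least $c'r^d$. Using the ball of radius $1/T$ about $\widehat\theta$ to bound $p(y)$ from below, we get
\begin{align}
 z(\theta)\le C\log T\qquad\text{on }\Theta. \label{eq:zmax}
\end{align}
If $J\succeq\lambda I_d$ on $\Theta$, strong concavity and the first-order condition at $\widehat\theta$ give
\begin{align}
 h(\theta)\le h(\widehat\theta)-\tfrac12\lambda|\theta-\widehat\theta|^2,\qquad
 \lambda|\widehat\theta-\theta_0|\le|\nabla h(\theta_0)|. \label{eq:concave}
\end{align}
Under any policy, $\nabla h(\theta_0)$ is a sum of $T$ bounded martingale differences given $\theta_0$. By Azuma's inequality,
\begin{align}
 P\big(|\nabla h(\theta_0)|>C\sqrt{T\log T}\big)=O(T^{-d}). \label{eq:azuma}
\end{align}

Call $y$ \emph{regular} if $J\succeq T^{3/4}I_d$ on $\Theta$ and $\widehat\theta$ is at distance at least $\delta:=T^{-7/20}$ from the boundary. Put
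\[
 H:=\frac{\det J(\widehat\theta)^{1/2}}{(2\pi)^{d/2}p(\widehat\theta)},\qquad
 G(H):=\frac{(\log H)^{d/2-1}}{\Gamma(d/2)\,H}.
\]

\begin{lemma}\label{lem:laplace}
Uniformly over policies, regular $y$ and $|t|\le1$, we have $P_y(Z\le t)=(1+o(1))e^tG(H)$, and $\Var_y(Z)\ge c'$ for large $T$.
\end{lemma}

\begin{proof}
Let $u:=J(\widehat\theta)^{1/2}(\theta-\widehat\theta)$. On the ball $|\theta-\widehat\theta|\le\delta$ we have $h(\theta)-h(\widehat\theta)=-|u|^2/2+O(T^{-1/20})$ and $p(\theta)=(1+o(1))p(\widehat\theta)$. Outside it, both $h(\theta)-h(\widehat\theta)$ and $-|u|^2/2$ are at most $-T^{1/20}/2$, by \eqref{eq:concave}. Since $H$ lies between two positive powers of $T$, it follows that $p(y)=(1+o(1))e^{h(\widehat\theta)}/H$.

On the ball, therefore, $z=\log H-|u|^2/2+o(1)$, and the posterior density of $u$ is $1+o(1)$ times the standard normal density. The complement has posterior and normal probability smaller than any power of $T$. So $P_y(Z\le t)$ lies between two quantities of the form $(1+o(1))P\{\chi^2_d/2\ge\log H-t+o(1)\}$. The first claim follows from $P(\chi^2_d/2\ge x)\sim x^{d/2-1}e^{-x}/\Gamma(d/2)$. The second holds because the conditional distribution of $Z-\log H$ converges uniformly to that of $-\chi^2_d/2$.
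\end{proof}

\subsection{Parts (a)--(d)}

Take a policy in $\mathcal P_T(c)$. By \eqref{eq:concave}, $|\nabla h(\widehat\theta)|\le|\nabla h(\theta_0)|+CT|\widehat\theta-\theta_0|\le C|\nabla h(\theta_0)|$. So by \eqref{eq:azuma} the set $\mathcal G:=\{y:|\nabla h(\widehat\theta)|\le C\sqrt{T\log T}\}$ has probability $1-O(T^{-d})$. For $y\in\mathcal G$ we have $h\ge h(\widehat\theta)-C$ within distance $(T\log T)^{-1/2}$ of $\widehat\theta$. Together with \eqref{eq:concave}, this gives
\begin{align}
 e^{z(\theta)}\le C(T\log T)^{d/2}\exp(-cT|\theta-\widehat\theta|^2/2),\qquad y\in\mathcal G. \label{eq:envelope}
\end{align}

\emph{Part (a).} On $\mathcal G$, \eqref{eq:envelope} shows that $e^z\le T^{-d}$ outside a ball of radius $C\sqrt{\log T/T}$. Hence
\[
 P_y(Z\le1)\le\int\min(e,e^{z(\theta)})\,p(\theta)\,d\theta\le C(\log T/T)^{d/2}.
\]
By \eqref{eq:concave} and \eqref{eq:azuma}, $|\widehat\theta-\theta_0|\le\delta$ with probability $1-O(T^{-d})$. The prior probability of being within $2\delta$ of the boundary is $O(\delta)$, so $y$ is regular with probability $1-O(\delta)$. The other datasets therefore contribute $O\{T^{-d}+\delta(\log T/T)^{d/2}\}=o(\beta_T)$ to $F(t)$.

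For regular $y$ we apply Lemma~\ref{lem:laplace}. Here $H$ has exact order $T^{d/2}$, so
\[
 G(H)=(1+o(1))\,\beta_T\,p(\widehat\theta)\det\{J(\widehat\theta)/T\}^{-1/2}.
\]
The function $p(\theta)\det\{J(\theta)/T\}^{-1/2}$ is bounded above and away from zero, and it is uniformly equicontinuous by \eqref{eq:compare}. We may thus replace $\widehat\theta$ by $\theta_0$ when taking expectations, which proves (a).

\emph{Part (b).} Lemma~\ref{lem:laplace} gives $\Var(Z)\ge E\{\Var_y(Z)\}\ge c'$, and \eqref{eq:zmax} gives $0\le\EIG\le C\log T$.

\emph{Part (c).} The integrand defining $B_L$ equals $\ell_0^{-1}\prod_{l=0}^L\ell_l/\max_l\ell_l^L$. For each $l$ it is therefore at most $\min(1,\ell_l/\ell_0)\le(\ell_l/\ell_0)^{1/2}$. By strong concavity,
\[
 \sqrt{p(y|\theta_0)p(y|\theta_l)}\le p\big(y\,\big|\,\tfrac12(\theta_0+\theta_l)\big)\exp(-cT|\theta_l-\theta_0|^2/8).
\]
Given $\theta_0,\dots,\theta_L$, the expectation of the integrand is thus at most $\exp(-cT|\theta_l-\theta_0|^2/8)$ for each $l$, and so at most the geometric mean of these $L$ numbers. Integrating over $\theta_1,\dots,\theta_L$ gives $B_L^{L+1}\le(CL/T)^{dL/2}$.

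\emph{Part (d).} By \eqref{eq:envelope}, on $\mathcal G$ all the weights $W_0,\dots,W_L$ are at most $M$, where $M=C(\log T)^d$ for the normal proposal and $M=C(T\log T)^{d/2}$ for the prior. In both cases $L/M\ge c'(\log T)^5$. Take $\varepsilon:=1/\log T$ and $\sigma:=\varepsilon^2$. The Chernoff bound gives
\[
 P_y(|X-1|>\varepsilon)\le2\exp\{-\varepsilon^2L/(3M)\}=O(T^{-d}),\qquad y\in\mathcal G.
\]
Suppose $y\in\mathcal G$, $|X-1|\le\varepsilon$ and $T$ is large. Then $\omega\le2M/(\sigma L)\le\sigma/2$, so the penalty vanishes, and $\psi(V)\le(1+16\varepsilon^2)\ind\{Z\le4\varepsilon\}$. The loss never exceeds $2+2/\sigma$. Using (a),
\[
 \BA\le U_L\le(1+16\varepsilon^2)F(4\varepsilon)+O(T^{-d}\log^2T)=(1+o(1))\BA.
\]

\subsection{The optimum over all policies}

\emph{Upper bound.} Fix a small $\gamma>0$. Spend the first $\lceil\gamma T\rceil$ steps on a fixed finite design with nonsingular information, and round the resulting maximum likelihood estimate to a finite $\gamma$-net of $\Theta$. Spend the other steps on a finite design whose information determinant at the chosen net point is at least $1-\gamma$ times the value of $\Delta$ there. Design proportions are rounded to whole numbers of steps.

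For large $T$ this policy is in $\mathcal P_T(c)$, with $c$ depending on $\gamma$. The first-stage estimate is consistent by \eqref{eq:concave} and \eqref{eq:azuma}. So by \eqref{eq:compare}, $\det\{J(\theta_0)/T\}\ge(1-C\gamma)\Delta(\theta_0)$ with probability tending to one, where $C$ does not depend on $\gamma$. Parts (a) and (d) give
\[
 \limsup_{T\to\infty}\ \beta_T^{-1}\inf_\varphi U_L^\varphi\le(1-C\gamma)^{-1/2}\int_\Theta p(\theta)^2\Delta(\theta)^{-1/2}\,d\theta.
\]
Let $\gamma\to0$. Since $\BA^\varphi\le U_L^\varphi$ for every policy, both remaining claims of the theorem follow once we prove the lower bound in \eqref{eq:best}.

\emph{Lower bound.} It is enough to consider sequences of policies with $\BA\to0$. We show that, outside an event of probability $o(1)$,
\begin{align}
 P_y(Z\le0)\ge(1-o(1))\,\beta_T\,p(\theta_0)\Delta(\theta_0)^{-1/2}. \label{eq:pathwise}
\end{align}
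As $p\Delta^{-1/2}$ is bounded, taking expectations then gives the result.

First consider the event that $J\succeq T^{3/4}I_d$ on $\Theta$. By \eqref{eq:concave} and \eqref{eq:azuma}, apart from a set of probability $o(1)$, we have $|\widehat\theta-\theta_0|=o(1)$ and $y$ is regular. Also $\det J(\widehat\theta)\le T^d\Delta(\widehat\theta)$, and $G$ is decreasing for large arguments. So Lemma~\ref{lem:laplace} gives \eqref{eq:pathwise}.

On the complementary event, \eqref{eq:compare} shows that every $J(\theta)$ has an eigenvalue at most $CT^{3/4}$. Let $\Theta_r$ be the convex set of points of $\Theta$ at distance at least $r$ from the boundary. We claim that there is a constant $r_0>0$ such that $z\le0$ somewhere in $\Theta_{r_0}$.

To see this, let $\Omega:=\max z-\min z$. If $\Omega=0$ then $z\equiv0$, so assume $\Omega>0$. Fix a ball inside $\Theta$. Second differences across it, with \eqref{eq:compare}, give $\|J\|\le C\Omega$ on $\Theta$, and concavity gives $|\nabla z|\le C\Omega$ at its centre. Hence $z$ is $C\Omega$-Lipschitz, and $z\ge\min z+\Omega/2$ on a set of prior probability at least $c'$. For small $r$, every point of $\Theta$ is within $Cr$ of $\Theta_r$. So if $z>0$ on $\Theta_r$, then $\min z\ge-Cr\Omega$ and the prior mean of $z$ is at least $(c'/2-Cr)\Omega$. But this mean is at most zero by Jensen's inequality, which proves the claim.

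Now put $r:=1/\log T$. With probability $1-o(1)$ we have $z(\theta_0)>0$ and $\theta_0\in\Theta_r$. By the claim and the intermediate value theorem, there is then a point $\theta_*\in\Theta_r$ with $z(\theta_*)=0$. Let $Q:=J(\theta_*)+I_d$ and $\xi:=Q^{-1/2}\nabla z(\theta_*)$. For $|v|\le r$ the point $\theta_*+Q^{-1/2}v$ lies in $\Theta$, and concavity and \eqref{eq:compare} give
\[
 \xi^\top v-C|v|^2\le z(\theta_*+Q^{-1/2}v)\le\xi^\top v.
\]
Taking $|v|=r$ and using \eqref{eq:zmax} yields $|\xi|\le C/r^2$. Hence $-C\le z\le0$ on the half ellipsoid defined by $|v|\le r^2$ and $\xi^\top v\le0$. Its posterior probability gives
\[
 P_y(Z\le0)\ge c'r^{2d}(\det Q)^{-1/2}\ge c'(\log T)^{-2d}\,T^{-d/2+1/8}.
\]
This is of larger order than $\beta_T$, so \eqref{eq:pathwise} holds in this case too. \qed

\end{document}
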